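\documentclass[11pt,twoside,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ic}{I_{\rm c}}
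\newcommand{\eps}{\varepsilon}

\title[Floquet instability of Gavrilov flows]
{A short proof of Floquet instability for Gavrilov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Dai's theorem that the 3D Euler equation, linearized
at a thin compactly supported Gavrilov flow, has exponentially growing
essential norm on axisymmetric fields in $H^s$ for every $s\ge0$. On a torus
where the meridional frequency is critical, the short-wave amplitude obeys a
scalar Hill equation that does not contain the cutoff. One averaging step,
based on the cubic Taylor polynomial of the pressure, shows that this equation
is hyperbolic. Its growing solution gives explicit approximate eigenfunctions
of the linearized operator. The proof applies to every cutoff supported near
the core circle and to every axisymmetric covector that is not normal to the
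torus, and it gives the Floquet exponent to leading order.
\end{abstract}

\maketitle

\begingroup
\setlength{\parskip}{0pt}
\tableofcontents
\endgroup

\section{Introduction and main results}
\label{sec-intro}

The velocity $u$ and pressure $p$ of an ideal fluid in $\R^3$ satisfy
\begin{equation*}
  \partial_tu+(u\cdot\nabla)u+\nabla p=0,\qquad \Div u=0.
\end{equation*}
The first nonzero smooth steady solutions with compact support are due to
Gavrilov \cite{Gavrilov}; see \cite{CLV,EncisoFernandez} for later
constructions. Baldi \cite{Baldi} integrated the particle motion of
Gavrilov's flows. Using his coordinates, Dai \cite{Dai} recently proved that
these flows, with an explicit family of cutoffs, are linearly unstable in every
Sobolev space. We give a short proof of that theorem. The only facts we quote
about the flow are those in Sections~\ref{sec-localized} and~\ref{sec-Baldi}.

\subsection{The localized equilibrium}
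\label{sec-localized}

Let $(r,\varphi,z)$ be cylindrical coordinates, let the core circle be
$\{r=1,\ z=0\}$, and put $\varrho=r-1$. Gavrilov
\cite[Sections~2 and~3]{Gavrilov} constructs an analytic function $P_0(r,z)$
near $(1,0)$ and a function $b\ge0$ such that
\begin{equation}\label{eq:U0}
  U_0=\frac1r\bigl(\partial_zP_0\,e_r-\partial_rP_0\,e_z
      +b(P_0)\,e_\varphi\bigr)
\end{equation}
is a steady Euler flow with pressure $P_0$ in a neighborhood of the circle,
the circle itself being removed. The function $b^2$ is analytic at $0$, and
\begin{equation}\label{eq:Taylor}
  b(p)^2=p+O(p^2),\qquad
  P_0=\tfrac12(\varrho^2+z^2)+\tfrac34\varrho(\varrho^2+z^2)
      +O\bigl((|\varrho|+|z|)^4\bigr).
\end{equation}
In the notation of \cite{Gavrilov}, $P_0=\alpha/4$ and $b^2=H(\alpha)/16$,
and the Taylor polynomial of $\alpha$ is given in Remark~4 there.

Since $U_0\cdot\nabla P_0=0$, the flow can be cut off along level sets of the
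pressure. If $\chi$ is a real smooth function with compact support in a
sufficiently short interval $(0,p_*)$, then
\begin{equation*}
  U=\chi(P_0)U_0,
\end{equation*}
extended by zero, is a steady Euler flow in $C_0^\infty(\R^3;\R^3)$.

\subsection{Baldi's action--angle coordinates}
\label{sec-Baldi}

By \cite[Theorem~1.1 and Remark~1.2]{Baldi}, a punctured neighborhood of
$(1,0)$ in the $(r,z)$-plane has analytic coordinates
$(\sigma,I)\in\T\times(0,I^*)$, $\T=\R/2\pi\Z$, which do not depend on $\chi$
and have the following properties. With $\eps=\sqrt{2I}$, the functions $r$
and $z$ are analytic in $(\sigma,\eps)$ up to and including $\eps=0$, and
\begin{equation}\label{eq:chart}
  r=1+\eps\sin\sigma+O(\eps^2),\qquad z=\eps\cos\sigma+O(\eps^2).
\end{equation}
The pressure is $P_0=\Kcal(I)$, where $\Kcal(I)=I+O(I^3)$ is increasing and
analytic at $0$. Finally, write
\begin{equation*}
  e_\sigma=\partial_\sigma r\,e_r+\partial_\sigma z\,e_z,\qquad
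  e_I=\partial_Ir\,e_r+\partial_Iz\,e_z
\end{equation*}
for the meridional coordinate fields. Then the meridional part of $U_0$ is
$\Kcal'(I)e_\sigma$, and so that of $U$ is
\begin{equation}\label{eq:Um}
  U_{\rm m}=\Omega(I)e_\sigma,\qquad \Omega(I)=\chi(\Kcal(I))\Kcal'(I).
\end{equation}
Baldi's chart has a second angle, for the azimuthal motion, which we shall not
need.

\subsection{Main results}
\label{sec-main}

Let $\PP$ be the Leray projection. The linearized Euler equation is
\begin{equation*}
  \partial_tv=\Lcal v,\qquad \Lcal=-\PP\Acal,\qquad
  \Acal v=(U\cdot\nabla)v+(v\cdot\nabla)U,
\end{equation*}
and we denote its evolution group by $G(t)$. Let $H^s_{\rm axi}$ be the space
of divergence-free fields in $H^s(\R^3;\mathbb C^3)$ that are invariant under
rotations about the $z$-axis. The essential norm $\|\cdot\|_{\rm ess}$ of an
operator is its distance to the compact operators.

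We call $\Tcal=\{I=\Ic\}\subset\R^3$ a \emph{critical torus} if
\begin{equation*}
  \Omega'(\Ic)=0,\qquad \Omega(\Ic)\ne0.
\end{equation*}
Given $n\in\Z\setminus\{0\}$ and $\ell\in\R$, put $S=n\sigma+\ell I$. Its
differential is the axisymmetric covector $(n,0,\ell)$ of \cite{Dai}. Let
$x(t)$ be a particle path on $\Tcal$. Taking the gradient of
$U\cdot\nabla S=n\Omega(I)$ shows that $\xi(t)=\nabla S(x(t))$ solves
$\dot\xi=-DU^{\mathsf T}\xi$. The short-wave amplitude equation along
$(x(t),\xi(t))$ is
\begin{equation}\label{eq:BAS}
  \dot a=-DU\,a+2\,\frac{\xi\cdot DU\,a}{|\xi|^2}\,\xi,\qquad a\cdot\xi=0.
\end{equation}
In cylindrical components its coefficients have period $2\pi/|\Omega(\Ic)|$.
Let $\lambda=\lambda(\Ic,n,\ell)$ be the largest real part of its Floquet
exponents.

\begin{theorem}\label{thm:main}
There is an absolute constant $I_0>0$ with the following property. Let
$\chi\not\equiv0$ be any real smooth function with compact support in
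$(0,\Kcal(I_0))$. Then $U$ has a critical torus. For every critical torus
$\{I=\Ic\}$, every $n\in\Z\setminus\{0\}$ and every $\ell\in\R$,
\begin{equation}\label{eq:rate}
  \lambda=|n\Omega(\Ic)|\,
  \sqrt{\frac{6\Ic}{n^2+4\ell^2\Ic^2}}\,\bigl(1+O(\sqrt{\Ic})\bigr)>0
\end{equation}
with an absolute implied constant, and
\begin{equation}\label{eq:growth}
  \bigl\|G(t)|_{H^s_{\rm axi}}\bigr\|_{\rm ess}\ge e^{\lambda t}
  \qquad\text{for all } s\ge0,\ t\ge0.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{Dai}. The cutoffs $\chi_\iota$ used there are
nonzero and supported in $[\Kcal(\iota/2),\Kcal(5\iota/2)]$, so they are
covered as soon as $5\iota/2<I_0$. The constant $\sigma_\ell$ of that theorem
is our $\lambda$ for large $\ell$, and its conclusion is
$\liminf_{t\to\infty}t^{-1}\log\|G(t)|_{H^s_{\rm axi}}\|_{\rm ess}\ge\sigma_\ell$.
The two consequences for real data drawn in \cite{Dai} follow as well.

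\begin{corollary}\label{cor:data}
Let $U$ and $\lambda$ be as in Theorem~\ref{thm:main}, and let $s\ge0$.
\begin{enumerate}
\item For all $T,\delta>0$ there is a real $v\in C_0^\infty\cap H^s_{\rm axi}$
with $\|v\|_{H^s}=1$ and $\|G(T)v\|_{H^s}\ge e^{(\lambda-\delta)T}$.
\item The inequality
$\limsup_{t\to\infty}t^{-1}\log\|G(t)v\|_{H^s}\ge\lambda$ holds for a residual
set of $v$ in the space of real divergence-free $H^s$ fields, and also for a
residual set in its axisymmetric subspace.
\end{enumerate}
\end{corollary}

\subsection{Motivation of the proof}
\label{sec-motivation}

The proof in \cite{Dai} solves \eqref{eq:BAS} in the limit $\ell=\infty$,
computes the matrix of the $1/\ell$ correction, and examines the determinant of
its average. The leading terms of this determinant cancel, so its sign has to
be extracted from higher coefficients of Baldi's series. The growth is then
transferred to $G(t)$ by pseudodifferential geometric optics. Three
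observations let us avoid these steps.

First, the field $B=ne_I-\ell e_\sigma$ is orthogonal to $\nabla S$ and
commutes with $U_{\rm m}$ on a critical torus. In the frame formed by $B$ and
$e_\varphi/r$, equation \eqref{eq:BAS} is exactly the Hill equation
\begin{equation*}
  (|B|^2\gamma')'=n\kappa\,(B\cdot\nabla r^{-2})\,\gamma
\end{equation*}
for the perturbation $\gamma$ of the angular momentum. Here
$\kappa\approx\frac12$ is a constant.

Second, we take the thickness of the torus as the small parameter, instead of
$1/\ell$. The mean of the potential involves only the derivative in $I$ of the
average of $r^{-2}$, and this is read off from the fact that particles do not
drift vertically. In suitable units the mean contributes $\frac72$ to
$\lambda^2$ and the oscillating part contributes $-\frac12$, whatever the value
of $\ell$.

Third, $\Omega(I)-\Omega(\Ic)$ vanishes to second order at $\Ic$. A Floquet
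solution, multiplied by a wave of frequency $j^3$ and confined to a shell of
width $j^{-2}$, is therefore an approximate eigenfunction of $\Lcal$. No
time-dependent geometric optics is needed.

\subsection{Relation to prior work}
\label{sec-prior}

The instability theorem, the use of a critical torus created by the cutoff, and
the Baire category corollary are Dai's \cite{Dai}. We know of no other proof of
the theorem. The system \eqref{eq:BAS} comes from Friedlander and Vishik
\cite{FV91} and Lifschitz and Hameiri \cite{LH91}. These authors also studied
it along the closed meridional streamlines of axisymmetric flows with swirl and
found conditions for exponential growth \cite{FV92,LH93}. Reductions of
\eqref{eq:BAS} to an equation of Hill type are well known; see \cite{BHL} for
vortex columns and \cite{HF} for thin rings. Our averaging substitution is the
classical one for Kapitza's pendulum.

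The general relation between \eqref{eq:BAS} and the essential spectrum is due
to Vishik \cite{Vishik} and was extended by Shvydkoy \cite{Shvydkoy}; we do not
use it. The idea of building a mode concentrated near a closed streamline from
a Floquet solution is in Bayly \cite{Bayly}, and approximate eigenfunctions for
the linearized Euler operator were constructed in \cite{LV,SL}. What we add is
the form of the Hill equation in action--angle variables, its evaluation for
Gavrilov's flow uniformly in the covector, and an elementary version of the
last construction adapted to a critical torus.

Section~\ref{sec-geometry} contains one computation for the steady flow and
the axisymmetric form of $\Acal$. In Section~\ref{sec-Floquet} we derive the
Hill equation and prove \eqref{eq:rate}. In Section~\ref{sec-lift} we prove
\eqref{eq:growth} and Corollary~\ref{cor:data}.

\section{Geometry of the invariant tori and the linearized operator}
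\label{sec-geometry}

Implied constants in Sections~\ref{sec-geometry} and~\ref{sec-Floquet} are
absolute. In particular they do not depend on $\chi$, $n$ or $\ell$.

\subsection{Two small-action expansions}

Let $\langle f\rangle=\frac1{2\pi}\int_0^{2\pi}f\dd\sigma$ denote the average
at fixed $I$. By \eqref{eq:U0} and \eqref{eq:Um}, the angular momentum of $U$
is
\begin{equation}\label{eq:L}
  L=rU_\varphi=\Omega(I)\Lambda(I),\qquad
  \Lambda(I):=\frac{b(\Kcal(I))}{\Kcal'(I)},
\end{equation}
and $\Lambda$ does not depend on $\chi$.

\begin{lemma}\label{lem:seven}
As $I\downarrow0$,
\begin{equation*}
  \kappa:=\Lambda\Lambda'=\tfrac12+O(\eps^2),\qquad
  \partial_I\langle r^{-2}\rangle=7+O(\eps).
\end{equation*}
\end{lemma}

\begin{proof}
The function $\Lambda^2=I+O(I^2)$ is analytic at $0$, which gives the first
formula. The vertical component of $U_0$ is
$-r^{-1}\partial_rP_0=\Kcal'(I)\,\partial_\sigma z$, so
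$\langle r^{-1}\partial_rP_0\rangle=0$. By \eqref{eq:Taylor},
\begin{equation*}
  r^{-1}\partial_rP_0=\varrho+\tfrac54\varrho^2+\tfrac34z^2+O(\eps^3),
  \qquad
  r^{-2}=1-2\varrho+3\varrho^2+O(\eps^3).
\end{equation*}
By \eqref{eq:chart}, both $\langle\varrho^2\rangle$ and $\langle z^2\rangle$
equal $\frac12\eps^2+O(\eps^3)$. Hence
\begin{equation*}
  \langle r^{-2}\rangle
  =\langle r^{-2}+2r^{-1}\partial_rP_0\rangle
  =1+\tfrac{11}2\langle\varrho^2\rangle+\tfrac32\langle z^2\rangle+O(\eps^3)
  =1+\tfrac72\eps^2+O(\eps^3).
\end{equation*}
The left side is analytic in $\eps$ at $0$, so we may apply
$\partial_I=\eps^{-1}\partial_\eps$ to this expansion.
\end{proof}

\subsection{The linearized velocity operator}

An axisymmetric field $u=u_{\rm m}+\Gamma r^{-1}e_\varphi$, with meridional
part $u_{\rm m}$, satisfies
\begin{equation*}
  (u\cdot\nabla)u=(u_{\rm m}\cdot\nabla)u_{\rm m}
  +\tfrac12\Gamma^2\,\nabla r^{-2}
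  +r^{-1}(u_{\rm m}\cdot\nabla\Gamma)\,e_\varphi.
\end{equation*}
Linearizing at $U$, we get for axisymmetric
$a=a_{\rm m}+\gamma r^{-1}e_\varphi$
\begin{equation}\label{eq:A-axi}
  \Acal a=(U_{\rm m}\cdot\nabla)a_{\rm m}+(a_{\rm m}\cdot\nabla)U_{\rm m}
  +L\gamma\,\nabla r^{-2}
  +r^{-1}\bigl(U_{\rm m}\cdot\nabla\gamma+a_{\rm m}\cdot\nabla L\bigr)e_\varphi.
\end{equation}

We also recall why $G(t)$ is defined. For divergence-free $v$, the commutator
$[U,v]=(U\cdot\nabla)v-(v\cdot\nabla)U$ is divergence free, so
$\Lcal v=-[U,v]-2\PP(v\cdot\nabla)U$. The first term generates the push-forward
by the flow of $U$, and the second is bounded on $H^s$. Thus $G(t)$ is a
strongly continuous group on divergence-free $H^s$ fields. It commutes with
complex conjugation and with rotations about the axis.

\section{Floquet growth for the amplitude equation}
\label{sec-Floquet}

Fix a critical torus $\Tcal$ with $\Ic$ small, and fix $n\ne0$ and $\ell$. In
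this section $\Omega$, $\Lambda$, $\Lambda'$, $\kappa$ and $\eps$ are evaluated
at $\Ic$. By Lemma~\ref{lem:seven}, $\Lambda'\ne0$.

\subsection{Reduction to a Hill equation}

Put $B=ne_I-\ell e_\sigma$. Then $B\cdot\nabla S=0$, so $B$ and $e_\varphi$
form an orthogonal basis of the plane $\nabla S^\perp$. Since $\sigma$ is an
affine function of $t$ along $x(t)$, every amplitude $a(t)\perp\xi(t)$ can be
written as
\begin{equation}\label{eq:ansatz}
  a=\alpha(\sigma)B+\gamma(\sigma)\,r^{-1}e_\varphi,
\end{equation}
with $\alpha$ and $\gamma$ defined for $\sigma\in\R$. Locally we regard
\eqref{eq:ansatz} as an axisymmetric field near $\Tcal$. Then
$\dot a+DU\,a=\Acal a$. Equation \eqref{eq:BAS} says precisely that this vector
is parallel to $\nabla S$, because the coefficient of $\xi$ in \eqref{eq:BAS}
is forced by differentiating $a\cdot\xi=0$.

\begin{lemma}\label{lem:Hill}
For $a$ as in \eqref{eq:ansatz}, $\Acal a$ is parallel to $\nabla S$ on $\Tcal$
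if and only if $\alpha=-\gamma'/(n\Lambda')$ and
\begin{equation}\label{eq:Hill}
  (A\gamma')'=Q\gamma,\qquad
  A:=|B|^2,\qquad Q:=n\kappa\,B\cdot\nabla r^{-2}.
\end{equation}
Here $A$ and $Q$ are restricted to $\Tcal$, so they are periodic functions of
$\sigma$.
\end{lemma}

\begin{proof}
Coordinate fields commute, so $[B,U_{\rm m}]=n\Omega'e_\sigma$, which vanishes
on $\Tcal$. Hence, on $\Tcal$,
\begin{equation*}
  (B\cdot\nabla)U_{\rm m}=(U_{\rm m}\cdot\nabla)B=\Omega\,\partial_\sigma B,
  \qquad
  B\cdot\nabla L=n(\Omega\Lambda)'=n\Omega\Lambda'.
\end{equation*}
Inserting these in \eqref{eq:A-axi} and using \eqref{eq:L}, we obtain
\begin{equation*}
  re_\varphi\cdot\Acal a=\Omega\,\bigl(\gamma'+n\Lambda'\alpha\bigr),
  \qquad
  B\cdot\Acal a=\Omega\,\bigl((A\alpha)'+\Lambda\gamma\,B\cdot\nabla r^{-2}\bigr).
\end{equation*}
The vector $\Acal a$ is parallel to $\nabla S$ exactly when both expressions
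vanish. Eliminating $\alpha$ gives \eqref{eq:Hill}.
\end{proof}

\subsection{Hyperbolicity and exponential amplitude growth}

\begin{proposition}\label{prop:Floquet}
If $\Ic$ is smaller than an absolute constant, then \eqref{eq:rate} holds.
Moreover, there is a smooth axisymmetric field $a_*$ near $\Tcal$, not
identically zero on $\Tcal$, such that
\begin{equation}\label{eq:profile}
  a_*\cdot\nabla S=0\ \text{ near }\Tcal,\qquad
  (\lambda+\Acal)a_*\parallel\nabla S\ \text{ on }\Tcal.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq:Hill} is unchanged under $(n,\ell)\mapsto(-n,-\ell)$, so we
may assume $n>0$. Define $N>0$, $\theta$ and $\mu$ by
\begin{equation*}
  N\cos\theta=n/\eps,\qquad N\sin\theta=\ell\eps,\qquad \mu=n/N\in(0,\eps].
\end{equation*}
Applying $n\eps^{-1}\partial_\eps-\ell\partial_\sigma$ to \eqref{eq:chart}
gives
\begin{equation*}
  B=N\bigl(\sin(\sigma-\theta)\,e_r+\cos(\sigma-\theta)\,e_z+O(\eps)\bigr).
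\end{equation*}
Also $\langle B\cdot\nabla r^{-2}\rangle=n\,\partial_I\langle r^{-2}\rangle$,
because a $\sigma$-derivative has mean zero. By Lemma~\ref{lem:seven},
\begin{equation*}
  A=N^2\bigl(1+O(\eps)\bigr),\qquad
  Q=-nN\bigl(\sin(\sigma-\theta)+O(\eps)\bigr),\qquad
  \langle Q\rangle=n^2\bigl(\tfrac72+O(\eps)\bigr).
\end{equation*}
Let $w$ be the periodic primitive of $Q-\langle Q\rangle$ with mean zero. Then
$w=nN(c+O(\eps))$, where $c=\cos(\sigma-\theta)$.

Equation \eqref{eq:Hill} is equivalent to
$(A\gamma'-w\gamma)'=\langle Q\rangle\gamma-w\gamma'$. In terms of
$X=\bigl(\gamma,\,(A\gamma'-w\gamma)/(nN)\bigr)^{\mathsf T}$ it becomes
\begin{equation}\label{eq:system}
  X'=\begin{pmatrix}
    w/A&nN/A\\[1mm]
    \dfrac{\langle Q\rangle-w^2/A}{nN}&-w/A
  \end{pmatrix}X
  =\mu\left[\begin{pmatrix}c&1\\ \tfrac72-c^2&-c\end{pmatrix}+O(\eps)\right]X.
\end{equation}
The period map of \eqref{eq:system} is the identity plus the integral of the
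coefficient matrix, up to an error $O(\mu^2)$. Since $\mu\le\eps$,
$\langle c\rangle=0$ and $\langle c^2\rangle=\frac12$, it equals
\begin{equation*}
  \mathrm{Id}+2\pi\mu
  \left[\begin{pmatrix}0&1\\3&0\end{pmatrix}+O(\eps)\right].
\end{equation*}
For small $\eps$ the real matrix in brackets has real eigenvalues
$\pm\sqrt3+O(\eps)$. The system is trace free, so its two multipliers have
product one. They are therefore $e^{\pm2\pi\nu}$ with
$\nu=\sqrt3\,\mu\,(1+O(\eps))>0$. As $\dot\sigma=\Omega$, the Floquet exponents
of \eqref{eq:BAS} are $\pm\Omega\nu$. Thus $\lambda=|\Omega|\nu$, which is
\eqref{eq:rate} because $\mu^2=2\Ic n^2/(n^2+4\ell^2\Ic^2)$.

One of the two Floquet solutions $\gamma$ is $e^{\lambda\sigma/\Omega}$ times a
periodic function, and then so is $\alpha=-\gamma'/(n\Lambda')$. For this
solution, \eqref{eq:ansatz} reads $a=e^{\lambda\sigma/\Omega}a_*$ with $a_*$
single valued near $\Tcal$ and orthogonal to $\nabla S$. On $\Tcal$ we have
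$\Acal a=e^{\lambda\sigma/\Omega}(\lambda+\Acal)a_*$, so \eqref{eq:profile}
follows from Lemma~\ref{lem:Hill}.
\end{proof}

\begin{remark}
For large $\ell$ the main term of \eqref{eq:rate} is asymptotic to
$|n\Omega|\sqrt{3/(2\Ic)}\,\ell^{-1}$. This agrees with the value of
$\sigma_\ell$ computed in \cite[Section~4]{Dai}.
\end{remark}

\section{Instability of the linearized Euler equation}
\label{sec-lift}

We keep $\Tcal$, $S$, $\lambda$ and $a_*$ as in
Proposition~\ref{prop:Floquet} and fix $s\ge0$. From now on, constants may
depend on all of these and on $U$, but not on the large integer $j$.

\subsection{Approximate eigenfunctions}

\begin{proposition}\label{prop:quasi}
Put $\lambda_j=\lambda-ij^3n\Omega(\Ic)$. There are fields
$u_j\in C_0^\infty\cap H^s_{\rm axi}$ such that
\begin{equation*}
  \|u_j\|_{H^s}=1,\qquad u_j\rightharpoonup0\ \text{ in }H^s,\qquad
  \|(\Lcal-\lambda_j)u_j\|_{H^s}\le Cj^{-1}.
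\end{equation*}
\end{proposition}

\begin{proof}
For $h\in C_0^\infty(\R)$ define
\begin{equation*}
  h_j=j\,h\bigl(j^2(I-\Ic)\bigr)\,e^{ij^3S}.
\end{equation*}
This is single valued because $n$ is an integer. We write $\Pcal_j$ for any
finite sum of terms $c_jh_jF$, where $(c_j)$ is a bounded sequence of numbers,
$F$ is a smooth vector field near $\Tcal$, and $h$ and $F$ do not depend on
$j$. Such a sum has size $O(j)$ and is supported in a shell of volume
$O(j^{-2})$, and each derivative costs at most a factor $Cj^3$. Hence
\begin{equation}\label{eq:size}
  \|\Pcal_j\|_{H^s}\le Cj^{3s},
\end{equation}
first for integer $s\ge0$ and then for all $s\ge0$ by interpolation.

We need three rules. By differentiation,
\begin{equation}\label{eq:rule1}
  (ij^3)^{-1}\nabla h_j=h_j\nabla S-ij^{-1}(h')_j\nabla I.
\end{equation}
Replacing $h(\tau)$ by $\tau^kh(\tau)$ shows that
\begin{equation}\label{eq:rule2}
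  h_jF=j^{-2k}\Pcal_j\qquad\text{if $F$ vanishes to order $k$ on $\Tcal$}.
\end{equation}
Finally, $U\cdot\nabla h_j=ij^3n\Omega(I)h_j$, and $\Omega(I)-\Omega(\Ic)$
vanishes to second order on $\Tcal$. So \eqref{eq:rule2} with $k=2$ gives
\begin{equation}\label{eq:rule3}
  \begin{split}
  (\lambda_j+\Acal)(h_jF)
  &=h_j(\lambda+\Acal)F+ij^3n\bigl(\Omega(I)-\Omega(\Ic)\bigr)h_jF\\
  &=h_j(\lambda+\Acal)F+j^{-1}\Pcal_j.
  \end{split}
\end{equation}
In particular, $\lambda_j+\Acal$ maps sums of type $\Pcal_j$ to sums of the
same type.

Now fix $h\not\equiv0$ and set
\begin{equation*}
  v_j=(ij^3)^{-1}\curl(h_jW),\qquad W=\frac{a_*\times\nabla S}{|\nabla S|^2}.
\end{equation*}
This field is smooth, compactly supported, axisymmetric and divergence free.
Since $\nabla S\times W=a_*$, rule \eqref{eq:rule1} gives
\begin{equation}\label{eq:vj}
  v_j=h_ja_*+j^{-1}\Pcal_j.
\end{equation}
Let $q=|\nabla S|^{-2}\,\nabla S\cdot(\lambda+\Acal)a_*$. By
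\eqref{eq:profile}, the field $(\lambda+\Acal)a_*-q\nabla S$ vanishes on
$\Tcal$. Using \eqref{eq:rule3}, \eqref{eq:rule2} and \eqref{eq:rule1} in turn,
we find
\begin{align*}
  (\lambda_j+\Acal)v_j
  &=h_j(\lambda+\Acal)a_*+j^{-1}\Pcal_j
   =qh_j\nabla S+j^{-1}\Pcal_j\\
  &=(ij^3)^{-1}\nabla(qh_j)+j^{-1}\Pcal_j.
\end{align*}
The projection $\PP$ fixes $v_j$, annihilates the gradient, and is bounded on
$H^s$. By \eqref{eq:size},
\begin{equation}\label{eq:residual}
  \|(\lambda_j-\Lcal)v_j\|_{H^s}\le Cj^{3s-1}.
\end{equation}

It remains to normalize. The substitution $\tau=j^2(I-\Ic)$ shows that
$\|h_ja_*\|_{L^2}$ has a positive limit, and by \eqref{eq:vj} so does
$\|v_j\|_{L^2}$. On the other hand,
$\|v_j\|_{H^{-1}}\le Cj^{-3}\|h_jW\|_{L^2}\le Cj^{-3}$. The interpolation
inequality
\begin{equation*}
  \|v_j\|_{L^2}^{s+1}\le\|v_j\|_{H^{-1}}^{s}\|v_j\|_{H^s}
\end{equation*}
then yields $\|v_j\|_{H^s}\ge C^{-1}j^{3s}$. Put $u_j=v_j/\|v_j\|_{H^s}$. The
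residual bound follows from \eqref{eq:residual}. The sequence $u_j$ is bounded
in $H^s$ and tends to zero in $H^{-1}$, so it is weakly null in $H^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $I_0<I^*$ so small that $\Kcal(I_0)\le p_*$ and
Proposition~\ref{prop:Floquet} applies whenever $\Ic<I_0$. The function
$\Omega$ is smooth, not identically zero, and compactly supported in $(0,I_0)$.
A maximum point of $|\Omega|$ therefore gives a critical torus. Every critical
torus has $\Ic<I_0$, so \eqref{eq:rate} holds by
Proposition~\ref{prop:Floquet}.

Fix $t\ge0$ and take $u_j$ from Proposition~\ref{prop:quasi}. Since
$\operatorname{Re}\lambda_j=\lambda$ does not depend on $j$, Duhamel's formula
gives
\begin{equation*}
  G(t)u_j-e^{\lambda_jt}u_j
  =\int_0^te^{\lambda_j(t-\tau)}G(\tau)(\Lcal-\lambda_j)u_j\dd\tau
  \longrightarrow0\quad\text{in }H^s.
\end{equation*}
Hence
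\begin{equation}\label{eq:limit}
  \lim_{j\to\infty}\|G(t)u_j\|_{H^s}=e^{\lambda t}.
\end{equation}
If $\mathcal C$ is a compact operator on $H^s_{\rm axi}$, then
$\mathcal Cu_j\to0$ in norm, and so $\|G(t)-\mathcal C\|\ge e^{\lambda t}$ on
$H^s_{\rm axi}$. This proves \eqref{eq:growth}.
\end{proof}

\subsection{Growth from real initial data}

\begin{proof}[Proof of Corollary~\ref{cor:data}]
The group $G(t)$ is real, and
$\|u\|_{H^s}^2=\|\operatorname{Re}u\|_{H^s}^2+\|\operatorname{Im}u\|_{H^s}^2$.
So one of $\operatorname{Re}u_j$ and $\operatorname{Im}u_j$ is nonzero and is
amplified by $G(T)$ at least as much as $u_j$. Together with \eqref{eq:limit},
this proves (1).

By (1), $G(k)$ has norm at least $e^{\lambda k}$ on each of the two real spaces
in (2). The operators $ke^{-\lambda k}G(k)$, $k\in\mathbb N$, thus have
unbounded norms. By the Banach--Steinhaus theorem,
$\sup_kke^{-\lambda k}\|G(k)v\|_{H^s}=\infty$ for all $v$ in a dense
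$G_\delta$ subset of either space. Every such $v$ satisfies the inequality
in (2).
\end{proof}

\end{document}
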